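\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{On extended plus closure and the completion of absolute integral closure}
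\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended plus closure is the mixed characteristic counterpart of tight closure. We prove, for every prime $p$, that it does not commute with localization in mixed characteristic $(0,p)$, and that it can be strictly larger than the contraction from $\widehat{R^+}$, the $p$-adic completion of the absolute integral closure. For a Noetherian complete local domain $R$ of mixed characteristic, we also prove that $R^+\to\widehat{R^+}$ is flat exactly when $\dim(R)\leq 2$, and that $\widehat{R^+}$ is a splinter exactly when $\dim(R)=1$. The flatness criterion also holds for the $\m$-adic completion in characteristic $p$, and its proof answers a question of Patankar.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $(R,\m)$ be a Noetherian complete local domain with residue characteristic $p$. We write $R^+$ for the absolute integral closure of $R$ and, in mixed characteristic, $\widehat{R^+}$ for its $p$-adic completion.

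Two constructions take the place of tight closure in mixed characteristic. The first is Heitmann's extended plus closure $I^{epf}$ \cite{Hei01}, which led to the direct summand theorem in dimension three \cite{Hei02}. It captures colons and is trivial on regular rings \cite{HM21}. For ideals containing a power of $p$, it is the contraction from any sufficiently large perfectoid big Cohen-Macaulay algebra \cite{CLMST}, \cite[Lemma 3.3]{HM25}. The second is contraction from $\widehat{R^+}$, which is big Cohen-Macaulay by a theorem of Bhatt \cite{Bha20}. The two are close: Heitmann and Ma proved that $(p^{1/p^\infty})I^{epf}\subseteq IR^+$ if $R[1/p]$ is regular and $I$ contains a power of $p$ \cite[Lemma 3.4]{HM25}.

This raises the two questions that shaped tight closure theory. Does the closure commute with localization, and is it computed by the (completed) absolute integral closure? For tight closure, Brenner and Monsky answered both negatively with an example in characteristic two \cite{BM10}. Our main result settles both in every mixed characteristic.

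\begin{theoremA}
Let $p$ be any prime.
\begin{enumerate}
\item There is a Noetherian complete local domain $R$ of mixed characteristic with residue field $\FF_p$, and there are an ideal $I$ and a prime $P$ with $p\in I\subseteq P$, such that $I^{epf}R_P\neq (IR_P)^{epf}$.
\item There is a two-dimensional Noetherian complete normal local domain $(R,\m)$ of mixed characteristic $(0,p)$ with a three-generated $\m$-primary ideal $I$ such that $I\widehat{R^+}\cap R\neq I^{epf}$.
\end{enumerate}
\end{theoremA}

Thus $\widehat{R^+}$ need not be sufficiently large in the above sense, and the factor $(p^{1/p^\infty})$ in the result of Heitmann and Ma cannot be dropped. Examples in characteristic $p$ do not lift formally: a relation $cf^q\in (I^{[q]},p)$ gives only $c^{1/q}f\in (I,p^{1/q})R^+$, and the precision is lost as $q$ grows. Proposition~\ref{prop: lifting} recovers it by working with vector bundles on the absolute integral closure of a relative curve.

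We next ask which properties of $R^+$ survive completion. Heitmann showed that the $p$-adic and $\m$-adic completions are domains \cite{Hei22}. Heitmann and Ma showed that $\widehat{R^+}$ is completely integrally closed only in dimension one, and traced the failure to principal ideals of $\widehat{R^+}$ that are not closed \cite{HM25}. We determine when the finitely generated ideals of $R^+$ itself are closed.

\begin{theoremB}
Let $(R,\m)$ be a Noetherian complete local domain of positive dimension and residue characteristic $p$. Let $J=\m$, or let $J=pR$ if $R$ has mixed characteristic, and let $B$ be the $J$-adic completion of $R^+$. The following are equivalent:
\begin{itemize}
\item[(a)] $\dim(R)\leq 2$.
\item[(b)] $R^+\to B$ is flat.
\item[(c)] Every finitely generated ideal of $R^+$ is contracted from $B$.
\item[(d)] Every finitely generated ideal of $R^+$ is $J$-adically closed.
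\end{itemize}
\end{theoremB}

The main point is the failure of (c) in characteristic $p$, where $R^+$ is big Cohen-Macaulay before completion \cite{HH92}. It shows that plus closure, unlike tight closure, is not determined by $\m$-primary ideals. Patankar asked whether $R^+$ is $\m$-adically idealwise separated in characteristic $p$ \cite{Pat22}, and the same is asked of the perfect closure in \cite[$(Q_3)$]{AP26}. Corollary~\ref{cor: idealwise} gives a negative answer in both cases.

Heitmann and Ma ask whether $\widehat{R^+}$ is integrally closed. We do not address that question, but we rule out two stronger properties of $R^+$. Call a ring a \emph{splinter} if it is a direct summand of each of its module-finite extensions.

\begin{theoremC}
Let $(R,\m)$ be a Noetherian complete local domain of mixed characteristic $(0,p)$, and let $B$ be the $p$-adic or the $\m$-adic completion of $R^+$. Then $B$ is a splinter if and only if $B$ is absolutely integrally closed, if and only if $\dim(R)=1$.
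\end{theoremC}

Several ideas come from earlier work. The use of syzygy bundles is due to Brenner \cite{Bre04}. The strategy of finding a family with infinitely many destabilized members is that of \cite{BM10}, and the relation $F^*\cE_\mu\cong\cE_{\mu^p}$ in our family is modelled on Drinfeld's shtukas. That finite covers do not kill the cohomology of a generic line bundle of degree zero is due to Bhatt \cite[Example 6.8]{Bha12} and Langer \cite{Lan}. The mixed characteristic case of (c)$\Rightarrow$(a) in Theorem B also follows from the Brian\c{c}on-Skoda theorem of \cite{RVS}.

Section 2 states the results that we quote. Section 3 contains the lifting result and two constructions on curves. Theorems A, B and C are proved in Section 4.

\section{Preliminaries}

Rings are commutative with identity. We write $q=p^e$, and $F$ denotes the absolute Frobenius morphism.

\subsection{Absolute integral closure}
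A homomorphism of domains, injective or not, extends to their absolute integral closures. If $S$ is an absolutely integrally closed domain of characteristic zero, then the $q$-th power map is an isomorphism
\begin{equation}\label{eq: Frobenius}
S/p^{1/q}\xrightarrow{\ \sim\ } S/p .
\end{equation}
It is surjective because $S$ contains all $q$-th roots, and injective because $S$ is normal.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1, and Section 5]{Bha20}}]\label{thm: Bhatt}
\leavevmode
\begin{enumerate}
\item Let $R$ be an excellent domain and $n\geq1$. At each prime of $R/p^n$, every system of parameters is a regular sequence on the localization of $R^+/p^n$. If $R$ is complete local of mixed characteristic, then $\widehat{R^+}$ is a balanced big Cohen-Macaulay $R$-algebra.
\item Let $X$ be proper over a Noetherian ring, both being $p$-torsion free. There is a finite surjection $Y\to X$ such that $H^i(X,\cO_X/p)\to H^i(Y,\cO_Y/p)$ is zero for $i>0$.
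\end{enumerate}
\end{theorem}

\subsection{Completion}\label{sec: completion}
Let $R$, $J$ and $B$ be as in Theorem B. Then $B/IB=R^+/I$ for each ideal $I\subseteq R^+$ containing a power of $J$. The algebra $B$ is balanced big Cohen-Macaulay by Theorem~\ref{thm: Bhatt}, \cite{HH92} and \cite[Corollary 8.5.3]{BH}. Neither $R^+$ nor $B$ changes if we replace $R$ by a module-finite extension domain or by a Noether-Cohen normalization. In particular, $B$ is a torsion-free $R^+$-module. In mixed characteristic we also use that $B$ is a domain \cite{Hei22}.

\subsection{Extended plus closure}
Let $R$ be a domain with $p$ in its Jacobson radical. By definition, $f\in I^{epf}$ if some nonzero $c\in R$ satisfies $c^{1/n}f\in(I,p^n)R^+$ for all $n\geq 1$. This condition passes along any map of such domains that does not kill $c$.

\begin{lemma}\label{lem: reduction}
Let $R$ be a Noetherian complete local domain of mixed characteristic. Let $p,g$ be part of a system of parameters such that $D=R/(p,g)$ is a domain, and let $0\neq y\in D$ be such that $D_y$ is regular. If $p\in I$ and $f\in I^{epf}$, then there is $N$ such that $y^Nf^q\in (ID)^{[q]}$ for all $q$.
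\end{lemma}
\begin{proof}
By \cite[Lemma 3.3]{HM25}, we have $f\in IB'$ for some balanced big Cohen-Macaulay $R$-algebra $B'$. Since $B'/(p,g)$ is a big Cohen-Macaulay $D$-algebra, the image of $f$ lies in the tight closure of $ID$ \cite[Theorem 11.1]{Hoc94}. Some power of $y$ is a test element for $D$ \cite[Theorem 6.1]{HH94}.
\end{proof}

\section{Syzygy bundles and closure operations}

\subsection{Lifting from characteristic $p$}
Let $V$ be an excellent discrete valuation ring with uniformizer $p$. Let $G$ be a standard graded domain with $G_0=V$ that is finite over a polynomial subring $V[x,y]$, where $x,y\in G_1$. Put $X=\Proj(G)$. Let $\varphi$ be a matrix of forms giving an exact sequence of vector bundles
\[
0\to\cS\to\cO_X(a)^r\xrightarrow{\ \varphi\ }\cO_X(b)^s\to0,
\]
and let $\overline{\cS}$ be the restriction of $\cS$ to the special fiber.

\begin{proposition}\label{prop: lifting}
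Suppose that $(F^{e*}\overline{\cS})(c)$ is globally generated, where $e,c\geq 0$. Then for every $h\in (G_b)^s$ and every $n\geq 1$,
\[
x^{c/q}h\in\varphi\big((G^+)^r\big)+p^n(G^+)^s .
\]
\end{proposition}
\begin{proof}
Let $X^+$ be the normalization of $X$ in the algebraic closure of its function field inside $\Frac(G^+)$. Applying Theorem~\ref{thm: Bhatt}(2) to the finite covers of $X$ gives $H^1(X^+,\cO/p)=0$. The separated scheme $X^+$ is covered by the two affine opens $x\neq0$ and $y\neq 0$, so $H^1$ is right exact on quasi-coherent sheaves. Hence $H^1$ vanishes on every quasi-coherent quotient of a sum of copies of $\cO/p$.

Put $\epsilon=c/q$. Let $\cO(\epsilon)$ be the line bundle on $X^+$ generated by $x^\epsilon$ on the first open set and by $y^\epsilon$ on the second. The isomorphism \eqref{eq: Frobenius} raises the entries of transition matrices to the $q$-th power. It therefore identifies $\cS(\epsilon)/p^{1/q}$, as a sheaf of abelian groups on $X^+$, with the pullback of $(F^{e*}\overline{\cS})(c)$. The latter is a quotient of a sum of copies of $\cO/p$, so $H^1(X^+,\cS(\epsilon)/p^{1/q})=0$. As $\cS(\epsilon)/p^n$ is filtered by $nq$ copies of this sheaf, $H^1(X^+,\cS(\epsilon)/p^n)=0$.

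Consequently $x^\epsilon h$ modulo $p^n$ is the image under $\varphi$ of a global section of $(\cO(a+\epsilon)/p^n)^r$. Each component of this section determines an element of the kernel of
\[
(G^+/p^n)_x\oplus(G^+/p^n)_y\to(G^+/p^n)_{xy}.
\]
This kernel is $G^+/p^n$, because $H^i_{(x,y)}(G^+/p^n)=0$ for $i\leq1$ by Theorem~\ref{thm: Bhatt}(1) at the maximal ideal $(p,x,y)$ of $V[x,y]$.
\end{proof}

\subsection{A generic line bundle}\label{sec: generic}
Put $d=p^2+1$. Let $E$ be the smooth plane curve $x^d+y^d+z^d=0$ over $\FF_p$, which has genus at least two, and let $\mathcal J$ be its Jacobian. Send local parameters at the origin of $\mathcal J$ to algebraically independent elements of $t\FF_p[[t]]$. This gives a point of $\mathcal J(\FF_p[[t]])$. Since the Brauer group of $\FF_p[[t]]$ is zero, the point comes from a line bundle $L$ on $E_{\FF_p[[t]]}$. By construction, $L$ is trivial modulo $t$ and its generic fiber lies over the generic point of $\mathcal J$.

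The next lemma is the form of the result of Bhatt and Langer that we need.

\begin{lemma}\label{lem: injective}
Let $K\supseteq\FF_p[[t]]$ be an algebraically closed field, let $\pi\colon E'\to E_K$ be a finite cover by a smooth connected curve, and let $M=L_K^{\pm1}$. Then $H^0(E',\pi^*M)=0$, and $H^1(E_K,M)\to H^1(E',\pi^*M)$ is injective.
\end{lemma}
\begin{proof}
The bundle $M$ has degree zero and is not torsion. Taking norms shows that no $M^q$ acquires a nonzero section on a finite cover. By Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Ray82}, $H^0(M'\otimes F_*\cO/\cO)=0$ for all $M'$ in a dense open subset of $\mathcal J$. Each $M^q$ lies over the generic point of $\mathcal J$, so the Frobenius map $H^1(M^q)\to H^1(M^{pq})$ is injective.

Suppose $\pi^*\eta=0$. For some $q$, the Frobenius image $\eta^q\in H^1(M^q)$ vanishes on a separable cover, which we may take to be Galois. Represent $\eta^q$ by a \v{C}ech cocycle on an affine cover of $E_K$, and let $\beta$ be a cochain on the Galois cover that bounds it. For $\sigma$ in the Galois group, $\sigma\beta-\beta$ is a global section of $M^q$, hence zero. So $\beta$ descends, $\eta^q=0$, and $\eta=0$.
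\end{proof}

Since $H^1(E,\cO(d))=0$, we can lift $x^d,y^d$ to sections $s_1,s_2$ of $L(d)$, and also to sections $s_1',s_2'$ of $L^{-1}(d)$. Then
\[
g_1=s_1s_1',\qquad g_2=s_2s_2',\qquad g_3=s_1s_2'
\]
are forms of degree $2d$ over $\FF_p[[t]]$, congruent to $x^{2d},y^{2d},x^dy^d$ modulo $t$. They have no common zero. Up to sign, they are the maximal minors of the map $(\lambda,\lambda')\mapsto(\lambda s_2',\ \lambda's_1,\ -\lambda s_1'-\lambda's_2)$, so this map gives an exact sequence
\begin{equation}\label{eq: HB}
0\to L\oplus L^{-1}\to\cO(d)^3\xrightarrow{(g_1,g_2,g_3)}\cO(3d)\to0 .
\end{equation}
On the generic fiber, $H^0(\cO(3d))\to H^1(L\oplus L^{-1})$ is surjective, and the target is nonzero by Riemann-Roch. We fix a monomial $h$ of degree $3d$ in $x,y,z$ whose image is nonzero.

\begin{lemma}\label{lem: not in plus}
Let $A$ be a two-dimensional regular local ring with maximal ideal $(x,y)$ whose residue field $\kappa$ contains $\FF_p[[t]]$. Let $z\in A^+$ satisfy $x^d+y^d+z^d=0$, and let $\tilde g_i$ be forms of degree $2d$ in $x,y,z$ over $A$ that lift the $g_i$. Then $h\notin(\tilde g_1,\tilde g_2,\tilde g_3)A^+$.
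\end{lemma}
\begin{proof}
Suppose $h=\sum a_i\tilde g_i$ with $a_i\in A^+$. As $v$ runs over the extensions to $\Frac(A^+)$ of the order valuation of $A$, the $v(a_i)$ take finitely many values. Let $\delta$ be the minimum of these values and $d$. Fix an extension $v$, chosen so that some $v(a_i)$ equals $\delta$ if $\delta<d$. Its residue field is an algebraic closure of $\kappa(y/x)$, and thus of the function field of $E_K$, where $K=\overline\kappa$. The residues $b_i$ of $a_i/x^\delta$ are therefore rational functions on a smooth finite cover $E'$ of $E_K$.

All conjugates of $a_i$ have value at least $\delta$, so the $j$-th coefficient of its minimal polynomial over $A$ has order at least $j\delta$. Hence $b_i$ satisfies a monic equation whose $j$-th coefficient is a polynomial in $y/x$ of degree at most $j\delta\leq jd$. This shows that $b_ix^d\in H^0(E',\cO(d))$.

Now divide $h=\sum a_i\tilde g_i$ by $x^{2d+\delta}$ and take residues. If $\delta<d$, then $\sum b_ix^dg_i=0$, which by \eqref{eq: HB} gives a nonzero section of $L\oplus L^{-1}$ on $E'$. If $\delta=d$, then $h=\sum b_ix^dg_i$, so the class of $h$ in $H^1(L\oplus L^{-1})$ vanishes on $E'$. Both conclusions contradict Lemma~\ref{lem: injective}.
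\end{proof}

\begin{lemma}\label{lem: in completion}
Let $\Gamma$ be the perfect closure of $\FF_p[x,y,z]/(x^d+y^d+z^d)$. Then $h\in(g_1,g_2,g_3)\Gamma[[t]]$.
\end{lemma}
\begin{proof}
Consider a monomial $x^iy^jz^c$ of degree at least $2b$, where $b\in\mathbb{N}$ and $c<d$. We claim that its $p^2$-th power lies in $(x^{bp^2},y^{bp^2})$. This is clear if $c=0$. Otherwise $z^{cp^2}=\pm(x^d+y^d)^{c-1}z^{d-c}$. Each term of the expansion involves $x^{i'd}y^{j'd}$ with $i'+j'=c-1$, and then $i+i'\geq b$ or $j+j'\geq b$. The claim follows.

Grade $\Gamma$ by $\ZZ[1/p]$. Applying the claim with $b=dq$ and taking roots gives $\Gamma_s\subseteq(x^d,y^d)\Gamma$ for $s\geq2d$. Using this twice,
\[
\Gamma_{3d}=x^{2d}\Gamma_d+y^{2d}\Gamma_d+x^dy^d\Gamma_d .
\]
So the map $(g_1,g_2,g_3)\colon\Gamma_d[[t]]^3\to\Gamma_{3d}[[t]]$ is surjective modulo $t$. It is then surjective by successive approximation.
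\end{proof}

\subsection{A family preserved by Frobenius}\label{sec: family}
For a ring $k$ with a given element $\theta$, put
\[
G_k=k[x,y,z,w]/(z^{p+1}-x^{p+1}-y^{p+1},\ w^{p+1}-x^{p+1}-\theta y^{p+1}).
\]
Let $k$ be a field of characteristic $p$ and $\theta\neq0,1$. Then $C=\Proj(G_k)$ is the fiber product over $\Proj(k[x,y])$ of two smooth curves with disjoint branch loci, so it is smooth. As a complete intersection, it is geometrically connected. At most one of $x,y,z,w$ vanishes at each point of $C$. Hence for $\mu\in k\setminus\{0,1\}$ the map
\[
\varphi_\mu=\begin{pmatrix}x&y&z&0\\ x&\mu y&0&w\end{pmatrix}\colon\ \cO_C(1)^4\to\cO_C(2)^2
\]
is surjective. Its kernel $\cE_\mu$ has rank two and degree zero. The bundle $F^{e*}\cE_\mu\subseteq\cO_C(q)^4$ is the kernel of the matrix obtained by raising each entry to the $q$-th power.

Fix a point $o\in C$ with $x=0$. Near $o$, projection to the first two coordinates identifies $F^{e*}\cE_\mu$ with $\cO_C(q)^2$. We call the resulting coordinate lines in the fiber at $o$ the \emph{first} and \emph{second axis}.

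\begin{lemma}\label{lem: family}
\leavevmode
\begin{enumerate}
\item $\cE_\mu(1)$ is globally generated.
\item If $\mu^p\neq\theta$, there is an isomorphism $\cE_{\mu^p}\to F^*\cE_\mu$ that exchanges the two axes.
\item If $\mu^p=\theta$, there is an exact sequence $0\to\cO_C(p-1)\to F^*\cE_\mu\to\cO_C(1-p)\to0$, in which the fiber of the subbundle at $o$ is the second axis.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the four relations given by Cramer's rule have quadratic entries, and they generate the kernel wherever a maximal minor is invertible. For (3), use the nowhere vanishing relation $(x,y,-z,-w)$.

We prove (2). Put $\nu=\mu^p$, $\xi=x^{p+1}$, $\eta=y^{p+1}$ and $(w_1,\dots,w_4)=(x,y,z,w)$. Let $\lambda_1,\dots,\lambda_4$ be the row vectors $(1,0),(0,1),(1,1),(1,\nu)$. The maps $(a_i)\mapsto(xa_1,ya_2)$ and $(a_i)\mapsto(x^pa_1,y^pa_2)$ give identifications
\begin{align*}
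\cE_\nu&=\{\bv\in\cO_C(2)^2: w_i\text{ divides }\lambda_i\bv\text{ for all }i\},\\
F^*\cE_\mu&=\{\bv\in\cO_C(2p)^2: w_i^p\text{ divides }\lambda_i\bv\text{ for all }i\}.
\end{align*}
Let $\rho=(\nu-1)/(\theta-1)$, which is neither $0$ nor $1$, and set
\[
\Phi=\rho(\xi+\eta)\begin{pmatrix}\theta\eta&0\\0&\nu\xi\end{pmatrix}-\nu\xi\eta\begin{pmatrix}1&1\\1&1\end{pmatrix},
\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The powers $w_i^{p+1}$ are $\xi,\ \eta,\ \xi+\eta,\ \xi+\theta\eta$. Direct computation gives $\Phi\equiv c_i\lambda_i^{T}\lambda_i$ modulo $w_i^{p+1}$, where $(c_1,\dots,c_4)=(\rho\theta\eta^2,\ \rho\nu\xi^2,\ -\nu\xi\eta,\ \theta\eta^2)$, and
\[
\det\Phi=\nu\rho(\rho-1)\,\xi\eta(\xi+\eta)(\xi+\theta\eta)\neq0 .
\]
Let $\bv$ be a local section of $\cE_\nu$. The congruences show that $w_i$ divides $\Phi\bv$. Since $\lambda_i\Omega\lambda_i^T=0$, they also show that $w_i^{p+1}$ divides $\lambda_i\Omega\Phi\bv$. Thus $\bv\mapsto\Omega\Phi\bv/(xyzw)$ is a map $\cE_\nu\to F^*\cE_\mu$. It is generically invertible and both bundles have degree zero, so it is an isomorphism.

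Near $o$, trivialize $\cO_C(1)$ by $y$. The axes correspond to the basis $(x,0),(0,1)$ of $\cE_\nu$ and the basis $(x^p,0),(0,1)$ of $F^*\cE_\mu$. In these bases the map is a unit times
\[
\begin{pmatrix}\Phi_{21}/x^p&\Phi_{22}/x^{p+1}\\-\Phi_{11}&-\Phi_{12}/x\end{pmatrix}.
\]
The diagonal entries vanish at $o$, because $x^{p+1}$ divides $\Phi_{12}=\Phi_{21}$.
\end{proof}

\section{The main results}

\noindent\textbf{Notation}: For a ring $k$ with given elements $\theta$ and $\tau$, put
\[
G'_k=G_k[u]/(u^2-xu-\tau y^2),
\]
with $u$ in degree one. Suppose that $k$ is a field of characteristic $p$ and that $\theta,\tau$ are algebraically independent over $\FF_p$. The conic $u^2-xu=\tau y^2$ is smooth and is branched over $x^2+4\tau y^2=0$, which misses the branch locus of $C$. So $\Proj(G'_k)$ is a smooth complete intersection curve, and $G'_k$ is a normal domain that is regular away from the vertex.

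\vspace{0.7em}

The following explicit example proves Theorem A(1).

\begin{theorem}\label{thm: localization}
Let $R$ be the quotient of $\ZZ_p[[\theta,\mu,\tau,x,y,z,w,u,T_1,T_2]]$ by the relations
\[
z^{p+1}=x^{p+1}+y^{p+1},\qquad w^{p+1}=x^{p+1}+\theta y^{p+1},\qquad u^2=xu+\tau y^2 .
\]
Let $P=(p,x,y,z,w,u,T_1,T_2)$, $f=uy(T_1+T_2)$ and $I=(p,f_1,f_2,f_3,f_4)$, where
\[
f_1=x(T_1+T_2),\qquad f_2=y(T_1+\mu T_2),\qquad f_3=zT_1,\qquad f_4=wT_2 .
\]
Then $R$ is a domain and $f\in(IR_P)^{epf}$, but $f\notin I^{epf}R_P$.
\end{theorem}
\begin{proof}
The ring $R$ is finite and free over $A=\ZZ_p[[\theta,\mu,\tau,x,y,T_1,T_2]]$. For $e\geq1$, put $P_e=P+(\theta-\mu^{p^e})$ and let $R_e$ be the completion of $R_{P_e}$. The sequence $p,\theta-\mu^{p^e}$ is regular on $R_e$. The quotient $D$ by this sequence is the completion of $G'_\kappa[T_1,T_2]$ at the irrelevant ideal, where $\kappa=\Frac(\FF_p[[\mu,\tau]])$ and $\theta=\mu^{p^e}$. Thus $D$ is a domain and $D_y$ is regular. It follows that $R_e$ is a domain. As $P_e$ is the only prime over $P_e\cap A$, the ring $R$ embeds in $R_e$ and is a domain too.

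We first show that $f\in(IR_P)^{epf}$. Let $V=\ZZ_p[[\theta,\mu,\tau]]_{(p)}$. We apply Proposition~\ref{prop: lifting} to the domain $G'_V$ and the matrix $\varphi_\mu$. The bundle $\overline{\cS}$ is the pullback of $\cE_\mu$. In the residue field of $V$ no power of $\mu$ equals $\theta$, so Lemma~\ref{lem: family} shows that $(F^{e*}\cE_\mu)(1)\cong\cE_{\mu^q}(1)$ is globally generated for every $e$. Hence, over $(G'_V)^+$ and modulo any power of $p$, the vector $x^{1/q}(uy,uy)$ is a combination of the columns of $\varphi_\mu$. Map this relation to $(R_P)^+$ and pair it with $(T_1,T_2)$. We obtain $x^{1/q}f\in I(R_P)^+$ for all $q$, as required.

Now suppose that $gf\in I^{epf}$ for some $g\in R\setminus P$. The $P_e/P$ are distinct height one primes of $R/P$, so $g\notin P_e$ for some \emph{odd} $e$. Then $f\in(IR_e)^{epf}$. By Lemma~\ref{lem: reduction}, there is $N$ such that for all $Q=p^{e'}$,
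\[
y^N(uy)^Q(T_1+T_2)^Q\in(f_1^Q,\dots,f_4^Q)D .
\]
By homogeneity, the coefficients can be taken in $G'_\kappa=G_\kappa\oplus G_\kappa u$. Write $u^Q=\alpha u+\beta$ with $\alpha,\beta\in\FF_p[x,y,\tau]$, and note that $\alpha\equiv x^{Q-1}$ modulo $\tau$. Put $k=\FF_p(\mu)$. Take the coefficient of $u$ in the relation, and apply a $k$-linear map $\kappa\to k$ that sends $1$ to $1$ and all positive powers of $\tau$ to $0$. This gives
\[
x^{Q-1}y^{N+Q}(T_1+T_2)^Q=\sum_ib_if_i^Q
\]
with $b_i\in G_k$ homogeneous of degree $N+Q-1$. Multiplying by $x$, we see that
\[
(y^{N+Q}-xb_1,\ -xb_2,\ -xb_3,\ -xb_4)
\]
is a global section of $(F^{e'*}\cE_\mu)(N)$. Its value at $o$ spans the first axis.

On the other hand, $e-1$ applications of Lemma~\ref{lem: family}(2) identify $F^{e*}\cE_\mu$ with $F^*\cE_{\mu^{p^{e-1}}}$. This identification preserves each axis, since $e-1$ is even. By Lemma~\ref{lem: family}(3), for $e'\geq e$ there is therefore a surjection
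\[
(F^{e'*}\cE_\mu)(N)\to\cO_C\big(N-(p-1)p^{e'-e}\big)
\]
whose kernel at $o$ is the second axis. Our section has nonzero image under this map. For large $e'$ the target has negative degree, which is a contradiction.
\end{proof}

Theorem A(2) combines the same lifting result with Section~\ref{sec: generic}.

\begin{theorem}\label{thm: plus}
Let $V$ be a Cohen ring of $\FF_p((t))$, let $d=p^2+1$, and put
\[
R=V[[x,y,z]]/(p-x^2,\ x^d+y^d+z^d).
\]
Let $I$ be generated by forms $\tilde g_1,\tilde g_2,\tilde g_3$ over $V$ that lift $g_1,g_2,g_3$. Then $R$ is a two-dimensional normal domain, $I$ is $\m$-primary, and $h\in I^{epf}$, but $h\notin I\widehat{R^+}$.
\end{theorem}
\begin{proof}
The associated graded ring of $R$ is the normal domain $\FF_p((t))[x,y,z]/(x^d+y^d+z^d)$, in which the $g_i$ generate an ideal primary to the irrelevant ideal. This gives the first two assertions.

Apply Proposition~\ref{prop: lifting} to $G=V[x,y,z]/(x^d+y^d+z^d)$ and $\varphi=(\tilde g_1,\tilde g_2,\tilde g_3)$. By \eqref{eq: HB}, $(F^{e*}\overline{\cS})(d)=L^q(d)\oplus L^{-q}(d)$. Both summands have degree $d^2$, which exceeds twice the genus, so they are globally generated. Mapping $G^+$ to $R^+$ gives $x^{d/q}h\in(I,p^n)R^+$ for all $q$ and $n$. Thus $h\in I^{epf}$.

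Lemma~\ref{lem: not in plus}, applied to $A=V[[x,y]]/(p-x^2)$, shows that $h\notin IR^+$. Finally, $I\widehat{R^+}\cap R^+=IR^+$ because $I$ contains a power of $p$.
\end{proof}

We turn to the map from $R^+$ to its completion.

\begin{proof}[Proof of Theorem B]
Put $S=R^+$. The implication (d)$\Rightarrow$(c) holds because $B/J^nB=S/J^nS$. The maximal ideal of the local ring $S$ generates a proper ideal of $B$, so flatness implies faithful flatness. This gives (b)$\Rightarrow$(c).

(a)$\Rightarrow$(d). It suffices to treat $J=\m$. After enlarging $R$, we may assume that $R$ is normal, that $I\subsetneq R$ is an ideal, and that $f\in R$ lies in $(I+\m^n)S$ for all $n$. We must show that $f\in IS$. Since $f\in\overline{I+\m^n}$ for all $n$, we have $f\in\overline I$ by \cite[Corollary 6.8.5]{SH06}. This settles the case $I=0$, and the case of an $\m$-primary ideal is trivial. So assume that $I\neq0$ and $\dim(R)=2$.

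Choose a nonzero $x\in\m$ outside the height one primes containing $I$. The ideal $II^{-1}$ lies in no height one prime, so it contains some $x^n$. As $(I,x^n)$ is $\m$-primary, we can write $f=i+x^na$ with $i\in IS$ and $a\in S$. We claim that $a\in IS_Q$ for every height one prime $Q$ of $S$. This is clear if $I\not\subseteq Q$. Otherwise $x$ is a unit in the valuation ring $S_Q$, and $f\in\overline IS_Q=IS_Q$. Hence $I^{-1}a\subseteq\bigcap_QS_Q=S$. It follows that $x^na\in II^{-1}a\subseteq IS$, so $f\in IS$.

(a)$\Rightarrow$(b). We now know that (c) holds. So $S\subseteq B$, and $M=B/S$ is torsion-free, because $B$ is torsion-free and principal ideals are contracted. For $0\neq x\in\m$, the ring $S_x$ is a Pr\"ufer domain since $\dim(R_x)\leq1$. Thus $M_x$ is flat over $S$.

Up to radical, $J$ is generated by one parameter $x$ or by two parameters $x,y$. Their powers form regular sequences on both $S$ and $B$, with the same quotients, so the corresponding Koszul complexes on $M$ are exact. Hence either $M=M_x$, or the sequence
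\[
0\to M\to M_x\oplus M_y\to M_{xy}\to0
\]
is exact. In both cases $M$ is flat, and therefore so is $B$.

(c)$\Rightarrow$(a). Suppose $\dim(R)\geq3$. We may assume that $R=k[[t,x,y,\dots]]$ for a field $k$, or that $R=V[[x,y,\dots]]$ for a Cohen ring $V$. Choose $z\in S$ with $x^d+y^d+z^d=0$, where $d=p^2+1$.

In characteristic $p$, let $I=(g_1,g_2,g_3)S$. The map $\Gamma[t]\to S$ extends to $\Gamma[[t]]\to B$, so $h\in IB$ by Lemma~\ref{lem: in completion}. Killing the remaining variables maps $R$ to $A=k[[t,x,y]]_{(x,y)}$, and hence $S$ to $A^+$. Lemma~\ref{lem: not in plus} then shows that $h\notin I$.

In mixed characteristic, let $I=(x,y)S$. The ring $R[z][1/p]$ is a normal $\mathbb{Q}$-algebra, so the trace splits it off from its finite extension domains. As $z^2\notin(x,y)R[z][1/p]$, we get $z^2\notin I$. Now apply Proposition~\ref{prop: lifting} to $\ZZ_p[x,y,z]/(x^d+y^d+z^d)$ and $\varphi=(x,y)\colon\cO(1)^2\to\cO(2)$. The kernel is trivial, so we may take $e=c=0$, and we find $z^2\in(x,y,p^n)S$ for all $n$. Since $p$ is a nonzerodivisor on $B/(x,y)$, we can then choose $r_n,a_n,b_n\in B$ with $r_0=z^2$ and $r_n=pr_{n+1}+a_nx+b_ny$. Therefore
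\[
z^2=\Big(\sum_n p^na_n\Big)x+\Big(\sum_n p^nb_n\Big)y\in IB . \qedhere
\]
\end{proof}

A module $M$ over a local ring $(R,\m)$ is \emph{$\m$-adically idealwise separated} if $\mathfrak a\otimes_RM$ is $\m$-adically separated for every ideal $\mathfrak a$.

\begin{corollary}\label{cor: idealwise}
For every $p$, there is a three-dimensional Noetherian complete local domain of characteristic $p$ with residue field $\FF_p$ for which neither the absolute integral closure nor the perfect closure is $\m$-adically idealwise separated.
\end{corollary}
\begin{proof}
Let $R=\FF_p[[t,x,y,z]]/(x^d+y^d+z^d)$ and $I=(g_1,g_2,g_3)$. Let $S$ be the absolute integral closure or the perfect closure of $R$. By Lemmas~\ref{lem: not in plus} and~\ref{lem: in completion}, $h$ is a nonzero element of $\bigcap_nt^n(S/IS)$.

Put $R_1=R[t^{1/p}]$ and $R_0=R+IR_1$, so that $S$ is also the corresponding closure of $R_0$. We have $R_1/R_0\cong(R_0/IR_1)^{p-1}$, and the map $S\to R_1\otimes_{R_0}S$ is split by multiplication. Thus
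\[
R_1\otimes_{R_0}S\cong S\oplus(S/IS)^{p-1},
\]
which is not separated. Since $R_1$ is isomorphic to the ideal $g_1R_1$ of $R_0$, the ring $R_0$ is the required example.
\end{proof}

It remains to prove Theorem C. Let $A=V[[x,x_3,\dots,x_n]]$, where $V$ is a Cohen ring and $n\geq2$, and put $S=A^+$. Fix compatible rational powers of $x$ in $S$, and let $\varpi=p^{1/p}$. For $k\geq0$, define
\[
N_k=2^{k+1},\qquad\gamma_0=1,\qquad\gamma_{k+1}=\frac{\gamma_k}{N_k+2},\qquad\delta_k=\gamma_k-\gamma_{k+1}.
\]
Choose $y_k\in S$ with $y_k^p=x^{p\delta_k}+p^{N_k}$, and put $Y_k=y_0\cdots y_{k-1}$. By \eqref{eq: Frobenius}, $y_k\equiv x^{\delta_k}$ modulo $\varpi$. Therefore
\begin{equation}\label{eq: Y}
Y_k\equiv x^{1-\gamma_k}\pmod\varpi,\qquad Y_k^p\equiv x^{p(1-\gamma_k)}\pmod{p^2}.
\end{equation}
The element $x^{\gamma_k}Y_k$ is thus congruent to $x$ modulo $\varpi$ and divisible by $Y_k$. The next lemma shows that no element has these properties for all $k$ at once, even approximately.

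\begin{lemma}\label{lem: no limit}
Let $\fq=(p^2,x^{2p},x_3,\dots,x_n)S$. There is no $a\in S$ such that $a\equiv x$ modulo $\fq+\varpi S$ and $a\in\fq+Y_kS$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that $a$ exists. For each $k$, choose a height one prime $Q_k$ of $S$ containing $y_k$, and put $\fp_k=Q_k\cap A$. If $Q_k$ contained one of $p,x$, it would contain both, so it contains neither. The numbers $\rho_k=N_k/(p\delta_k)$ are strictly increasing, and $y_k^p$ divides $x^m-p^{m\rho_k}\in A$ for all sufficiently divisible $m$. It follows that the $\fp_k$ are distinct and that $y_j\notin Q_k$ for $j\neq k$. Fix $k$ such that the Galois closure of $\Frac(A)(a)$ is unramified over $\fp_k$.

Consider the inertia group of $Q_k$ in $\operatorname{Aut}(S/A)$. It fixes $a$. Since $S/Q_k$ has characteristic zero, it also fixes every root of a fixed element outside $Q_k$. So it fixes all rational powers of $x$, and all $y_j$ with $j\neq k$. It does not fix $y_k$. Indeed, $x^m-p^{m\rho_k}$ is a uniformizer of $A_{\fp_k}$, because its derivative with respect to $x$ is not in $\fp_k$. Hence the order of $y_k$ at $Q_k$ lies in $(0,1/p]$, whereas the inertia field has value group $\ZZ$. We conclude that some $\sigma$ in the inertia group satisfies $\sigma(Y_{k+1})=\zeta Y_{k+1}$, where $\zeta$ is a primitive $p$-th root of unity.

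Choose a nonmaximal prime of $S$ containing $Q_k$ and $x_3,\dots,x_n$. It does not contain $p$, and the quotient by it is a rank one valuation ring. This gives a valuation $v\colon S\to[0,\infty]$ with $v(p)=1$ that is infinite on $Q_k$ and on each $x_i$. We have $v(x)=\rho_k$, so
\begin{equation}\label{eq: values}
v(x^p)\geq2,\qquad v(x^{\gamma_{k+1}})=\frac{N_k}{p(N_k+1)}<\frac1p .
\end{equation}

Write $a\equiv cY_{k+1}$ modulo $\fq$. Applying $\sigma$ gives $(\zeta\sigma(c)-c)Y_{k+1}\in\fq$, and then $(\zeta\sigma(c)-c)x^p\in\fq$ by \eqref{eq: Y}. By Theorem~\ref{thm: Bhatt}(1),
\[
\zeta\sigma(c)-c\in(p^2,x^p,x_3,\dots,x_n)S .
\]
Since $\sigma(c)\equiv c$ modulo $Q_k$, we get $v((\zeta-1)c)\geq2$. As $v(\zeta-1)\leq 1$, this gives $v(c)\geq1$.

On the other hand, $x^{1-\gamma_{k+1}}(c-x^{\gamma_{k+1}})\in\fq+\varpi S$ by \eqref{eq: Y}. Theorem~\ref{thm: Bhatt}(1) yields
\[
c-x^{\gamma_{k+1}}\in(\varpi,x^p,x_3,\dots,x_n)S .
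\]
By \eqref{eq: values} this forces $v(c)<1/p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $\dim(R)=1$, then $B$ is the valuation ring of the completion of an algebraically closed valued field, so it is absolutely integrally closed. An absolutely integrally closed domain is a splinter: the quotient of a finite extension by a prime lying over zero is a retraction. It remains to show that $B$ is not a splinter when $\dim(R)\geq2$. We may take $R=A$ as above.

Define vectors in $S^2$ by
\[
\bv_{-1}=(0,1),\qquad\bv_0=(1,0),\qquad\bv_{k+1}=y_k\bv_k+p^{N_k}\bv_{k-1}.
\]
By induction, for $k\geq0$,
\begin{equation}\label{eq: vectors}
\bv_k\equiv(Y_k,0)\pmod{p^2},\qquad\det(\bv_k,\bv_{k-1})=\pm p^{N_k-2}.
\end{equation}
Put $(a_k,b_k)=x^{\gamma_k}\bv_k$. Modulo $p^{N_k}$ we have $(a_{k+1},b_{k+1})\equiv x^{\gamma_{k+1}}y_k\bv_k$ and $(x^{\gamma_{k+1}}y_k)^p\equiv x^{p\gamma_k}$. So each monomial of degree $p$ in $a_k,b_k$ converges $p$-adically as $k$ grows. We obtain $u_0,\dots,u_p\in B$ with
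\[
u_i\equiv a_k^{p-i}b_k^i\pmod{p^{N_k}}\quad\text{for all }k .
\]
In particular, $u_1^p=u_0^{p-1}u_p$, and modulo $p^2$ we have $u_0\equiv x^p$ and $u_1\equiv u_p\equiv0$.

In an algebraic closure of $\Frac(B)$, let $\alpha$ be a $p$-th root of $u_0\neq0$ and put $\beta=u_1\alpha/u_0$, so that $\beta^p=u_p$. Write $\alpha=x+\varpi\alpha'$ and $\beta=\varpi\beta'$. Both $(\alpha-x)^p$ and $\beta^p$ lie in $pB[\alpha]$, so $T=B[\alpha',\beta']$ is a module-finite extension of $B$. The equation $u_1\alpha=u_0\beta$ becomes
\[
xu_1/\varpi=u_0\beta'-u_1\alpha' ,
\]
and its left side lies in $B$.

Suppose that $B\to T$ splits. Applying a splitting to this equation gives $\bw=(a,b)\in B^2$ with $u_1a=u_0b$ and $a\equiv x$ modulo $\varpi$. Hence
\[
a_k^{p-1}x^{\gamma_k}\det(\bw,\bv_k)\equiv0\pmod{p^{N_k}} .
\]
The sequence $\varpi,x$ is regular on $B$. So any element congruent modulo $\varpi$ to a rational power of $x$ is a nonzerodivisor modulo every power of $p$. By \eqref{eq: Y} and \eqref{eq: vectors}, this applies to $a_k$, to $x^{\gamma_k}$ and to the first coordinate of $\bv_k$. Thus $\det(\bw,\bv_k)\equiv0$ modulo $p^{N_k}$, and Cramer's rule gives
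\[
\pm p^{N_k-2}\,\bw\equiv\det(\bw,\bv_{k-1})\,\bv_k\pmod{p^{N_k}}.
\]
The first coordinate shows that $p^{N_k-2}$ divides $\det(\bw,\bv_{k-1})$. Cancelling this power of $p$, we find that $a\in(p^2,Y_k)B$ for every $k$. Since $B/\fq B=S/\fq$, this contradicts Lemma~\ref{lem: no limit}.
\end{proof}

The proof shows that the ideal $(u_0,u_1)$ is not contracted from $T$. We do not know whether the same can happen for an open ideal.

\begin{question}
Let $(R,\m)$ be a Noetherian complete local domain of mixed characteristic $(0,p)$. Is every ideal of $\widehat{R^+}$ that contains a power of $p$ contracted from every module-finite extension of $\widehat{R^+}$?
\end{question}

\end{document}
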